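\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of prethermalization]{A short proof of prethermalization\\ for deformed Wigner matrices}
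\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Erd\H{o}s, Henheik, Reker and Riabov on the relaxation of the dynamics generated by $H_\lambda=H_0+\lambda W$, where $W$ is a Wigner matrix. One integration by parts in the unitary group expresses the dynamics through nonnegative transition probabilities between the eigenstates of $H_0$. Since total probability is conserved, these have to be computed only near the initial energy, where Fermi's golden rule applies. The proof needs no global or local law, no theory of the matrix Dyson equation, and no contour integrals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A weak perturbation that breaks a conservation law of a large quantum system acts slowly. Expectation values first follow the unperturbed motion, possibly settling at a non-thermal value, and reach equilibrium only much later. This two-stage relaxation is called \emph{prethermalization}; see \cite{MIKU} for a review.

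A standard model for it is the \emph{deformed Wigner matrix}
\begin{equation}\label{eq:H}
H_\lambda:=H_0+\lambda W,
\end{equation}
with a deterministic $N\times N$ Hamiltonian $H_0$, a Wigner matrix $W$, and a small coupling $\lambda>0$. Given a \emph{state} $P$ and an \emph{observable} $A$, one wants to compute
\begin{equation}\label{eq:evol}
\langle A\rangle_{P_\lambda(t)}:=\Tr[P_\lambda(t)A],\qquad P_\lambda(t):=\ee^{-\ii tH_\lambda}P\ee^{\ii tH_\lambda},
\end{equation}
in terms of $H_0$ alone, for times of order $\lambda^{-2}$. The expected answer is the \emph{relaxation formula}
\begin{equation}\label{eq:relax}
\langle A\rangle_{P_\lambda(t)}\approx \ee^{-2\alpha\lambda^2t}\langle A\rangle_{P_0(t)}+\big(1-\ee^{-2\alpha\lambda^2t}\big)\langle A\rangle_{\widetilde P_\lambda},
\end{equation}
in which $\widetilde P_\lambda$ is a thermal state and $\alpha/\pi$ is the density of states of $H_0$ at the energy of $P$. If $\langle A\rangle_{P_0(t)}$ converges to a non-thermal value, then \eqref{eq:relax} displays both stages of prethermalization.

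In the physics literature, \eqref{eq:relax} goes back to Nation and Porras \cite{NP} and to Dabelow and Reimann \cite{RD,DR}. Erd\H{o}s, Henheik, Reker and Riabov \cite{EHRR} proved a precise version, including the correction that is present when $t\sim\lambda^{-2}$. They derive a two-resolvent global law from the known single-resolvent law by a cumulant expansion, and insert it into a double contour integral. The resulting deterministic expression involves the solution $M_\lambda$ of the matrix Dyson equation and the small denominator $1-\lambda^2N^{-1}\Tr[M_\lambda(z_1)M_\lambda(z_2)]$. Its evaluation takes a regularity analysis of $M_\lambda$ up to the real axis, three replacement lemmas, and estimates on the separate pieces of the contours. Resolvent methods have since been applied to the Loschmidt echo \cite{EHK} and have produced local laws for \eqref{eq:H} with arbitrary $H_0$ \cite{CEH}. We are not aware of another proof of the theorem of \cite{EHRR}.

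Here we stay in the time domain. The closest precedent is the work of Lebowitz, Lytova and Pastur \cite{LP,LLP} on a two-level system coupled to a reservoir by a Gaussian matrix. From it we take the scheme of combining Duhamel's formula, integration by parts and concentration to get a Volterra equation, which is then Laplace transformed. Their formula for the dynamics is again a double contour integral with a denominator of the above kind. A different time-domain approach, by expansion in powers of the interaction, is used in \cite{VM} for another random matrix model.

\subsection{Description of the main results}
We reprove the main theorem of \cite{EHRR}, stated below as Theorem~\ref{thm:main}, under its original assumptions. Three observations make the proof short.
\begin{itemize}
\item[(1)] \emph{Unitarity closes the equation.} Put $U_s:=\ee^{-\ii sH_\lambda}$. When we integrate by parts in $\E\,U_t^*AU_t$, the term that couples the two propagators contains the product $U_\tau^*U_s$, which is the single propagator $U_{s-\tau}$. Hence there is no two-point equation to solve, and the small denominator never appears. (A deterministic counterpart of this identity, for $M_\lambda$, is used in \cite[Section~3.2.2]{EHRR}.)
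\item[(2)] \emph{Positivity controls the tails.} The resulting transition probabilities are nonnegative and their sum is known. By Scheff\'e's argument \cite{Sch}, it suffices to find their limit for final energies close to the initial one. This replaces all the contour estimates.
\item[(3)] \emph{Weak convergence is enough.} Near the initial energy we only need that a rescaled spectral measure tends to a Cauchy law. This can be checked for one spectral parameter at a time, with no regularity theory for the perturbed density of states.
\end{itemize}
We quote only the moment form of the Efron--Stein inequality, stated in \eqref{eq:ES}, and the textbook continuity theorems for Stieltjes and Fourier transforms.

\subsection{Outline of the paper}
Section~\ref{sec:main} contains the assumptions and the theorem, which is proved in Section~\ref{sec:proofs}. Two elementary computations and the proof of the integration by parts formula are in Appendix~\ref{app}.

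\subsection{Notation}
We follow the notation of \cite{EHRR}. For $N\times N$ matrices, $\av{B}:=N^{-1}\Tr B$ and $\langle A\rangle_B:=\Tr[AB]$, and $\|B\|$ is the operator norm. Scalar products are linear in the second argument. Both $f\lesssim g$ and $f=\cO(g)$ mean $|f|\le Cg$, where $C$ depends only on the constants in the assumptions unless we say otherwise; for matrices, $|f|$ is replaced by $\|f\|$. For scalar or matrix functions of time, $(f*g)_s:=\int_0^sf_{s-\tau}g_\tau\,\rd\tau$.

The $L^p$ norm of a random variable is $\|\cdot\|_p$. We write $X=\cO_\prec(Y)$ if, for all $\xi,D>0$, we have $\mathbf P(|X|>N^\xi Y)\le N^{-D}$ once $N\ge N_0(\xi,D)$.

The Stieltjes transform of a measure $\nu$ on $\R$ is $\zeta\mapsto\int(x-\zeta)^{-1}\nu(\rd x)$, $\Im\zeta>0$. If the Stieltjes transforms of probability measures $\nu_n$ converge pointwise to that of a probability measure $\nu$, then $\nu_n\to\nu$ weakly \cite[Theorem~2.4.4]{AGZ}, and hence the Fourier transforms converge uniformly on bounded sets. We refer to this as the \emph{continuity theorem}.

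\section{Main Results}\label{sec:main}

\subsection{Assumptions}
The following are Assumptions 2.1--2.3 of \cite{EHRR}.

\begin{assumption}[Wigner matrix]\label{ass:W}
The matrix $W=W^*=(w_{ab})$ has independent entries on and above the diagonal. For $a<b$, $\sqrt N w_{ab}$ has the law of a centered real or complex variable $\chi_{\rm od}$ with $\E|\chi_{\rm od}|^2=1$, and $\sqrt Nw_{aa}$ has the law of a centered real variable $\chi_{\rm d}$. For each integer $p\ge1$ there is a constant $C_p$ with $\E|\chi_{\rm d}|^p+\E|\chi_{\rm od}|^p\le C_p$.
\end{assumption}

\begin{assumption}[Unperturbed Hamiltonian]\label{ass:H0}
The matrix $H_0=H_0^*$ is deterministic with $\|H_0\|\lesssim1$. Put $M_0(z):=(H_0-z)^{-1}$. There are a compactly supported probability density $\rho_0$ and positive sequences $\epsilon_0(N),\eta_0(N)\to0$ such that
\begin{equation}\label{eq:dos}
\av{M_0(z)}=m_0(z)+\cO(\epsilon_0),\qquad m_0(z):=\int_\R\frac{\rho_0(x)}{x-z}\,\rd x,
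\end{equation}
uniformly for $|\Im z|\ge\eta_0$. We fix a \emph{reference energy} $E_0$ and constants $\kappa_0,c_0>0$ such that $\rho_0>c_0$ on $J:=[E_0-\kappa_0,E_0+\kappa_0]$ and $\|\rho_0\|_{C^{1,1}(J)}\le1/c_0$.
\end{assumption}

\begin{assumption}[State and observable]\label{ass:PA}
Let $0<\Delta<\kappa_0/6$, and let $\Pi_\Delta$ be the spectral projection of $H_0$ for $I_\Delta:=[E_0-\Delta,E_0+\Delta]$. The matrices $P$ and $A$ are deterministic and satisfy
\[
P\ge0,\qquad \Tr P=1,\qquad P=\Pi_\Delta P\Pi_\Delta,\qquad A=A^*,\qquad \|A\|\le1.
\]
\end{assumption}

Everything below is linear in $A$, so the normalization $\|A\|\le1$ covers all $\|A\|\lesssim1$.

\subsection{Relaxation of the perturbed dynamics}
Put $\alpha:=\pi\rho_0(E_0)$ and $\eta:=\alpha\lambda^2$. With the kernel
\begin{equation}\label{eq:K}
K_{\lambda,t}(u):=\frac1\pi\,\frac{2\eta}{u^2+4\eta^2}\Big(2\eta\,\frac{\sin tu}{u}-\cos tu+\ee^{-2\eta t}\Big),
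\end{equation}
define the deterministic matrices
\begin{align}
\widetilde P_{\lambda,t}&:=\frac{\iint\Im M_0(x+\ii\eta)\,K_{\lambda,t}(x-y)\,\langle\Im M_0(y+\ii\eta)\rangle_P\,\rd x\,\rd y}{\int\Tr[\Im M_0(x+\ii\eta)]\,\langle\Im M_0(x+\ii\eta)\rangle_P\,\rd x},\label{eq:Pt}\\
\widetilde P_{\lambda}&:=\frac{\int\Im M_0(x+\ii\eta)\,\langle\Im M_0(x+\ii\eta)\rangle_P\,\rd x}{\int\Tr[\Im M_0(x+\ii\eta)]\,\langle\Im M_0(x+\ii\eta)\rangle_P\,\rd x}.\label{eq:Pinf}
\end{align}

\begin{theorem}[{Relaxation, \cite[Theorem~2.4]{EHRR}}]\label{thm:main}
Let Assumptions \ref{ass:W}--\ref{ass:PA} hold.
\begin{itemize}
\item[(a)] \emph{[Kinetic limit]} For $\lambda,t>0$ we have
\begin{equation}\label{eq:maina}
\langle A\rangle_{P_\lambda(t)}=\ee^{-2\alpha\lambda^2t}\langle A\rangle_{P_0(t)}+\langle A\rangle_{\widetilde P_{\lambda,t}}+\cE,
\end{equation}
where $\cE=\cO(\cE_0)+\cO_\prec\big((1+\lambda t)^2/\sqrt N\big)$. The quantity $\cE_0=\cE_0(\lambda,t,\Delta,N)\ge0$ is deterministic, and for each $T\in(0,\infty)$,\footnote{The upper limits in \eqref{eq:E0} become limits, as written in \cite{EHRR}, if $\cE_0$ is replaced by the maximum of $\cE_0$, $\limsup_N\cE_0$ and $\limsup_\lambda\limsup_N\cE_0$, the last taken at fixed $\lambda^2t$.}
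\begin{equation}\label{eq:E0}
\limsup_{\Delta\to0}\ \limsup_{\substack{\lambda\to0\\ \lambda^2t=T}}\ \limsup_{N\to\infty}\ \cE_0=0.
\end{equation}
\item[(b)] \emph{[Short and long kinetic times]} The difference
\[
\cR:=\langle A\rangle_{\widetilde P_{\lambda,t}}-\big(1-\ee^{-2\alpha\lambda^2t}\big)\langle A\rangle_{\widetilde P_\lambda}
\]
satisfies, for each $T\in(0,\infty)$,
\begin{equation}\label{eq:mainb}
\limsup_{\Delta\to0}\ \limsup_{\substack{\lambda\to0\\ \lambda^2t=T}}\ \limsup_{N\to\infty}\ |\cR|\le4\alpha T\ee^{-2\alpha T}.
\end{equation}
\end{itemize}
\end{theorem}

This is the statement of \cite{EHRR} with its two unspecified constants made explicit: $(1+\lambda t)^2$ in (a), and $4\alpha\le4\pi/c_0$ in (b). Together, the two parts give \eqref{eq:relax} with error $\cR+\cE$.

\begin{remark}
We compare the scope of the two proofs.
\begin{itemize}
\item[(i)] Our argument treats real and complex $W$ at once, for any value of $\E\chi_{\rm od}^2$. It does not use the bound on $\|H_0\|$, and Lipschitz continuity of $\rho_0$ on $J$ would suffice. The three limits may also be taken jointly, as in \eqref{eq:kin}.
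\item[(ii)] The proof in \cite{EHRR} yields in addition a rate of convergence in \eqref{eq:E0}. No rate is asserted in the theorem, and we do not derive one.
\end{itemize}
\end{remark}

\section{Proofs}\label{sec:proofs}

The proof of Theorem~\ref{thm:main} has three steps.
\begin{itemize}
\item[(i)] In Section~\ref{sec:step1} we express $\langle A\rangle_{P_\lambda(t)}$ through the mean survival amplitudes of the eigenstates of $H_0$ (Proposition~\ref{prop:trans}).
\item[(ii)] In Section~\ref{sec:step2} we take the kinetic limit of this expression (Proposition~\ref{prop:kin}), which gives part (a).
\item[(iii)] In Section~\ref{sec:step3} we obtain part (b) by integrating an explicit function.
\end{itemize}
Throughout, $\bm u_1,\dots,\bm u_N$ is an orthonormal basis with $H_0\bm u_j=\mu_j\bm u_j$, and
\[
\fa_j:=\langle\bm u_j,A\bm u_j\rangle,\qquad \fp_k:=\langle\bm u_k,P\bm u_k\rangle.
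\]
Under Assumption~\ref{ass:PA}, $|\fa_j|\le1$ and $(\fp_k)$ is a probability vector supported on $\{k:\mu_k\in I_\Delta\}$.

\subsection{Step (i): Transition probabilities}\label{sec:step1}
In this step $\lambda>0$ and $t\ge0$ are arbitrary, and $\theta:=1+\lambda t$. Implicit constants depend only on the $C_p$. For $s\in\R$ let $U_s:=\ee^{-\ii sH_\lambda}$ and
\[
v_j(s):=\E\langle\bm u_j,U_s\bm u_j\rangle,\qquad v(s):=\frac1N\sum_jv_j(s)=\E\av{U_s},\qquad V_s:=\sum_jv_j(s)\,\bm u_j\bm u_j^*.
\]
Thus $V_s$ is the diagonal part of $\E U_s$ in the basis $(\bm u_j)$. It commutes with $H_0$, and it satisfies $\|V_s\|\le1$ and $V_{-s}=V_s^*$. We also set
\begin{equation}\label{eq:Q}
Q_{jk}:=\lambda^4\int_0^t\!\!\int_0^tv_j(s)\overline{v_j(r)}\,v_k(r-s)\,\rd r\,\rd s
=\lambda^4\,\E\,\Big\|\int_0^t\overline{v_j(r)}\,U_r\bm u_k\,\rd r\Big\|^2\ge0.
\end{equation}
The next proposition shows that $Q_{jk}/(N\lambda^2)$ acts as the probability of a transition from $\bm u_k$ to $\bm u_j$.

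\begin{proposition}[Transition formula]\label{prop:trans}
For all deterministic $A$ and $P$ with $\|A\|\le1$, $P\ge0$ and $\Tr P=1$,
\begin{align}
\langle A\rangle_{P_\lambda(t)}&=\E\langle A\rangle_{P_\lambda(t)}+\cO_\prec(\theta^2N^{-1/2}),\label{eq:fluct}\\
\E\langle A\rangle_{P_\lambda(t)}&=\Tr[V_tPV_t^*A]+\frac1{N\lambda^2}\sum_{j,k}\fa_j\fp_kQ_{jk}+\cO(\theta^6N^{-1/3}).\label{eq:trans}
\end{align}
Moreover, for every $j$,
\begin{equation}\label{eq:volterra}
v_j'(t)+\ii\mu_jv_j(t)+\lambda^2(v*v_j)(t)=\cO(\lambda\theta^3N^{-1/3}).
\end{equation}
\end{proposition}

The exponent $1/3$ is chosen only for convenience. All that we need about $W$ is contained in the following lemma, proved in Appendix~\ref{app:resample}. It involves the matrix
\[
\Xi_s:=WU_s+\ii\lambda(v*U)_s,
\]
a time-domain analog of the renormalized product $\underline{WG}$ of \cite{CES,EHRR}.

\begin{lemma}[Concentration and integration by parts]\label{lem:ibp}
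Let $r,s\in[0,t]$, and let $B$ be deterministic with $\|B\|\le1$.
\begin{itemize}
\item[(a)] For deterministic unit vectors $\bm x,\bm y$, the variable $F:=\langle U_r\bm x,BU_s\bm y\rangle$ satisfies $\|F-\E F\|_p\le C_{p,\xi}\,\theta^2N^{-1/2+\xi}$ for all $p\ge2$ and $\xi>0$.
\item[(b)] We have
\begin{equation}\label{eq:ibp}
\E[U_r^*B\,\Xi_s]=\ii\lambda\int_0^r\E\av{U_{r-\tau}^*B}\;\E U_{s-\tau}\,\rd\tau+\cO(\theta^3N^{-1/3}).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:trans}]
Since $P$ is a convex combination of rank-one projections, \eqref{eq:fluct} follows from Lemma~\ref{lem:ibp}~(a), the triangle inequality in $L^p$, and Markov's inequality.

Let $Z_s$ be the diagonal part of $\E\,\Xi_s$ in the basis $(\bm u_j)$. The Schr\"odinger equation and the diagonal part of its expectation read
\begin{equation}\label{eq:schr}
U'=-\ii H_0U-\lambda^2v*U-\ii\lambda\Xi,\qquad V'=-\ii H_0V-\lambda^2v*V-\ii\lambda Z.
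\end{equation}
By \eqref{eq:ibp} with $r=0$ and $B=I$, we have $\|Z_s\|\le\|\E\,\Xi_s\|\lesssim\theta^3N^{-1/3}$ for $s\in[0,t]$. This proves \eqref{eq:volterra}.

Integrating the derivative of $\tau\mapsto V_{s-\tau}U_\tau$ over $[0,s]$ gives $U-V=V*U'-V'*U$. Insert \eqref{eq:schr}. The terms with $H_0$ cancel because $V$ commutes with $H_0$, and those with $v$ cancel because $v$ is scalar. Hence, for $s\in[0,t]$ and every realization of $W$,
\begin{equation}\label{eq:duhamel}
U_s=V_s-\ii\lambda(V*\Xi)_s+\ii\lambda(Z*U)_s=V_s-\ii\lambda(V*\Xi)_s+\cO(\theta^4N^{-1/3}).
\end{equation}
Taking expectations, and adjoints for negative times, we get
\begin{equation}\label{eq:EU}
\E U_s=V_s+\cO(\theta^4N^{-1/3}),\qquad|s|\le t.
\end{equation}
Now apply \eqref{eq:duhamel} to the last factor of $U_t^*AU_t$, then \eqref{eq:ibp} with $r=t$ and $B=AV_{t-s}$, and then \eqref{eq:EU}:
\begin{align*}
\E[U_t^*AU_t]&=(\E U_t)^*AV_t-\ii\lambda\int_0^t\E[U_t^*AV_{t-s}\,\Xi_s]\,\rd s+\cO(\theta^4N^{-1/3})\\
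&=V_t^*AV_t+\lambda^2\int_0^t\!\!\int_0^t\av{V_{t-\tau}^*AV_{t-s}}\,V_{s-\tau}\,\rd\tau\,\rd s+\cO(\theta^6N^{-1/3}).
\end{align*}
After the substitution $(\tau,s)\to(t-r,t-s)$, the integrand is $\av{V_r^*AV_s}V_{r-s}$. Its trace against $P$ equals $N^{-1}\sum_{j,k}\fa_j\fp_k\,v_j(s)\overline{v_j(r)}\,v_k(r-s)$, and \eqref{eq:trans} follows.
\end{proof}

\subsection{Step (ii): The kinetic limit and proof of Theorem \ref{thm:main}~(a)}\label{sec:step2}
Fix $T\in(0,\infty)$. From now on, arrows and $o(1)$ refer to an arbitrary sequence of parameters $(\Delta,\lambda,t,N)$ with
\begin{equation}\label{eq:kin}
\Delta\to0,\qquad\lambda\to0,\qquad\lambda^2t=T,\qquad N^{-1/3}\le\lambda^7,\qquad\eta_0(N)\le\lambda^3.
\end{equation}
It suffices to prove the bounds \eqref{eq:E0} and \eqref{eq:mainb} along such sequences. Indeed, if one of the iterated upper limits exceeded its bound, we could choose $\Delta$, then $\lambda$, then $N$ to obtain a sequence \eqref{eq:kin} along which the bound fails.

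Along \eqref{eq:kin}, the error in \eqref{eq:trans} is $o(1)$. The matrices $A,P$ and the indices $j,k$ may vary along the sequence. In particular, a limit proved whenever $\mu_j\to E_0$ holds uniformly over $|\mu_j-E_0|\le\Delta+\lambda$, as one sees by choosing the worst index.

Let $y_{jk}:=(\mu_j-\mu_k)/\lambda^2$ and
\begin{equation}\label{eq:q}
q_T(y):=\int_0^T\!\!\int_0^T\ee^{\ii y(r-s)-\alpha(r+s+|r-s|)}\,\rd r\,\rd s,\qquad q_\infty(y):=\frac2{y^2+4\alpha^2}.
\end{equation}
We use two elementary facts from Appendix~\ref{app:aux}, neither of which involves $W$. First, by Lemma~\ref{lem:dos}, $m_0$ has a boundary value $\beta+\ii\alpha$ at $E_0$, with $\beta\in\R$, and
\begin{equation}\label{eq:riemann}
\frac1{N\lambda^2}\sum_jf(y_{jk})\to\frac\alpha\pi\int_\R f(y)\,\rd y\qquad\text{uniformly over }\mu_k\in I_\Delta,
\end{equation}
for each fixed continuous $f$ such that $(1+y^2)f(y)$ is bounded. Second, by Lemma~\ref{lem:kernel}, $q_T$ and $q_\infty$ are such functions, and
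\begin{gather}
\frac\alpha\pi\int_\R q_T=1-\ee^{-2\alpha T},\qquad\frac\alpha\pi\int_\R q_\infty=1,\label{eq:mass}\\
\cN\langle A\rangle_{\widetilde P_{\lambda,t}}=\frac1{N\lambda^2}\sum_{j,k}\fa_j\fp_k\,q_T(y_{jk}),\qquad
\cN\langle A\rangle_{\widetilde P_{\lambda}}=\frac1{N\lambda^2}\sum_{j,k}\fa_j\fp_k\,q_\infty(y_{jk}),\label{eq:spectral}
\end{gather}
where $\cN:=(N\lambda^2)^{-1}\sum_{j,k}\fp_k\,q_\infty(y_{jk})$. By \eqref{eq:riemann} and \eqref{eq:mass}, we have $\cN\to1$, and both expressions in \eqref{eq:spectral} stay bounded.

\begin{proposition}[Kinetic limit of the transition formula]\label{prop:kin}
Along \eqref{eq:kin},
\begin{gather}
\big\|\big(V_t-\ee^{(\ii\beta-\alpha)T}\ee^{-\ii tH_0}\big)\Pi_\Delta\big\|\to0,\label{eq:Vlim}\\
\max_{k:\,\mu_k\in I_\Delta}\ \frac1{N\lambda^2}\sum_j\big|Q_{jk}-q_T(y_{jk})\big|\to0.\label{eq:Qlim}
\end{gather}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(a)]
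Define $\cE$ by \eqref{eq:maina} and put $\cE_0:=|\E\,\cE|$. The required bound on $\cE-\E\,\cE$ is \eqref{eq:fluct}. By \eqref{eq:Vlim} and $P=\Pi_\Delta P\Pi_\Delta$, the first term on the right of \eqref{eq:trans} is $\ee^{-2\alpha T}\langle A\rangle_{P_0(t)}+o(1)$. By \eqref{eq:Qlim}, \eqref{eq:spectral} and $\cN\to1$, the second is $\langle A\rangle_{\widetilde P_{\lambda,t}}+o(1)$. Thus $\cE_0\to0$.
\end{proof}

Proposition~\ref{prop:kin} rests on the following form of the golden rule, which we prove at the end of this step. It expresses the well-known Cauchy (Breit--Wigner) shape of the spectral measure of $H_\lambda$ in the state $\bm u_j$; compare \cite{Wig,ABB,Ben}.

\begin{lemma}[Golden rule]\label{lem:golden}
If $\mu_j\to E_0$ along \eqref{eq:kin}, then
\[
\sup_{|s|\le t}\big|v_j(s)-\ee^{-\ii\mu_js+\lambda^2(\ii\beta s-\alpha|s|)}\big|\to0.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:kin}]
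Lemma~\ref{lem:golden} with $s=t$ gives \eqref{eq:Vlim}. For \eqref{eq:Qlim}, take any $k$ with $\mu_k\in I_\Delta$ and put $d_j:=q_T(y_{jk})-Q_{jk}$. Since $|d_j|=2(d_j)_+-d_j$, it suffices to show that the normalized sums of $d_j$ and of $(d_j)_+$ tend to zero.

Formula \eqref{eq:trans} with $A=I$ and $P=\bm u_k\bm u_k^*$ expresses conservation of probability:
\[
\frac1{N\lambda^2}\sum_jQ_{jk}=1-|v_k(t)|^2+o(1)\to1-\ee^{-2\alpha T}.
\]
Comparing with \eqref{eq:riemann} and \eqref{eq:mass}, we get $(N\lambda^2)^{-1}\sum_jd_j\to0$.

Next, insert Lemma~\ref{lem:golden} into the three factors in \eqref{eq:Q} and rescale time by $\lambda^2$. The phases containing $\beta$ cancel, and what remains is the integral \eqref{eq:q}. Hence $d_j\to0$ uniformly over $|\mu_j-\mu_k|\le\lambda$. For \emph{every} $j$, the inequality $Q_{jk}\ge0$ gives $(d_j)_+\le|q_T(y_{jk})|$. This bound tends to zero uniformly over the remaining $j$, since they have $|y_{jk}|>1/\lambda$. So for each fixed $\varepsilon>0$ we eventually have $(d_j)_+\le\min\{\varepsilon,|q_T(y_{jk})|\}$ for all $j$. By \eqref{eq:riemann},
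\[
\limsup\frac1{N\lambda^2}\sum_j(d_j)_+\le\frac\alpha\pi\int_\R\min\{\varepsilon,|q_T(y)|\}\,\rd y.
\]
The right side vanishes as $\varepsilon\downarrow0$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:golden}]
For each index $l$, write $v_l(s)=\int\ee^{-\ii sx}\nu_l(\rd x)$, where the probability measure $\nu_l$ is the expected spectral measure of $H_\lambda$ in the state $\bm u_l$. Fix $\zeta$ with $\Im\zeta>0$; constants in this proof may depend on $\zeta$. Put $z:=\mu_j+\lambda^2\zeta$ and
\[
h_l:=\ii\int_0^\infty\ee^{\ii zs}v_l(s)\,\rd s=\int\frac{\nu_l(\rd x)}{x-z},\qquad m:=\frac1N\sum_lh_l,\qquad w:=z+\lambda^2m.
\]
Equation \eqref{eq:volterra} holds at all nonnegative times, and its Laplace transform is
\[
(\mu_l-w)h_l-1=\cO\Big(\lambda N^{-1/3}\int_0^\infty\ee^{-\lambda^2s\Im\zeta}(1+\lambda s)^3\,\rd s\Big)=\cO(\lambda^{-4}N^{-1/3})=\cO(\lambda^3).
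\]
Since $\Im m>0$, we have $|\mu_l-w|\ge\Im w\ge\lambda^2\Im\zeta$. Therefore, uniformly in $l$,
\begin{equation}\label{eq:pastur}
h_l=\frac1{\mu_l-w}+\cO(\lambda),\qquad\text{and so}\qquad m=\av{M_0(w)}+\cO(\lambda).
\end{equation}
By the Cauchy--Schwarz inequality, for small $\lambda$,\footnote{The second relation in \eqref{eq:pastur} is an approximate form of Pastur's equation \cite{Pas}. This a priori bound is standard for the exact equation; see \cite{Bia} or \cite[Lemma~A.1]{EHRR}.}
\[
|\av{M_0(w)}|^2\le\frac1N\sum_l\frac1{|\mu_l-w|^2}=\frac{\Im\av{M_0(w)}}{\Im w}=\frac{\Im m+\cO(\lambda)}{\lambda^2(\Im m+\Im\zeta)}\le\frac1{\lambda^2}.
\]
Thus $\lambda^2m=\cO(\lambda)$ and $w\to E_0$. Now \eqref{eq:pastur} and Lemma~\ref{lem:dos}~(a) give $m\to\beta+\ii\alpha$, whence
\[
\lambda^2h_j=-\frac1{\zeta+m}+\cO(\lambda^3)\to-\frac1{\zeta+\beta+\ii\alpha}.
\]
The left side is the Stieltjes transform at $\zeta$ of the image of $\nu_j$ under $x\mapsto(x-\mu_j)/\lambda^2$. The right side is that of the Cauchy law with center $-\beta$ and width $\alpha$. By the continuity theorem, $\ee^{\ii\mu_j\sigma/\lambda^2}v_j(\sigma/\lambda^2)\to\ee^{\ii\beta\sigma-\alpha|\sigma|}$ uniformly for $|\sigma|\le T$, which is the claim.
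\end{proof}

\subsection{Step (iii): Proof of Theorem \ref{thm:main}~(b)}\label{sec:step3}
This step is the computation of \cite[Section~3.3]{EHRR} in rescaled variables. Let $f:=q_T-(1-\ee^{-2\alpha T})q_\infty$. The explicit formula \eqref{eq:qexplicit} gives
\[
|f(y)|=\ee^{-2\alpha T}q_\infty(y)\Big|1-\cos Ty-2\alpha\frac{\sin Ty}y\Big|
\le\ee^{-2\alpha T}\Big(\frac{2(1-\cos Ty)}{y^2}+2\alpha Tq_\infty(y)\Big).
\]
Each of the two terms in the last bracket has integral $2\pi T$. By \eqref{eq:spectral}, \eqref{eq:riemann} and $\cN\to1$,
\[
|\cR|\le\frac1{\cN}\max_{k:\,\mu_k\in I_\Delta}\frac1{N\lambda^2}\sum_j|f(y_{jk})|\to\frac\alpha\pi\int_\R|f|\le4\alpha T\ee^{-2\alpha T}.
\]
This proves \eqref{eq:mainb}. \qed

\appendix
\section{Auxiliary results and remaining proofs}\label{app}

\subsection{Auxiliary results}\label{app:aux}
The first lemma is the only place where \eqref{eq:dos} and the regularity of $\rho_0$ are used.

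\begin{lemma}[Density of states near $E_0$]\label{lem:dos}
There is $\beta\in\R$ such that $m_0(w)\to\beta+\ii\alpha$ as $w\to E_0$ with $\Im w>0$. Moreover, along \eqref{eq:kin}:
\begin{itemize}
\item[(a)] if $w\to E_0$ and $\liminf\lambda^{-2}\Im w>0$, then $\av{M_0(w)}\to\beta+\ii\alpha$;
\item[(b)] \eqref{eq:riemann} holds for every continuous $f$ such that $(1+y^2)f(y)$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
For $w$ near $E_0$, write
\[
m_0(w)=\int_J\frac{\rho_0(x)-\rho_0(\Re w)}{x-w}\,\rd x+\int_{\R\setminus J}\frac{\rho_0(x)}{x-w}\,\rd x+\rho_0(\Re w)\int_J\frac{\rd x}{x-w}.
\]
Since $\rho_0$ is Lipschitz on $J$, dominated convergence shows that the first two terms have real limits. The third tends to $\ii\pi\rho_0(E_0)=\ii\alpha$. This proves the first claim. Part (a) follows from \eqref{eq:dos}, because eventually $\Im w\ge\lambda^3\ge\eta_0$, and $N\to\infty$.

For (b), let $\mu_k\in I_\Delta$. By (a), for each fixed $\zeta$ with $\Im\zeta>0$,
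\[
S(\zeta):=\frac1{N\lambda^2}\sum_j\frac1{y_{jk}-\zeta}=\av{M_0(\mu_k+\lambda^2\zeta)}\to\beta+\ii\alpha.
\]
The measure $\omega:=(N\lambda^2)^{-1}\sum_j(1+y_{jk}^2)^{-1}\delta_{y_{jk}}$ has total mass $\Im S(\ii)\to\alpha$. By partial fractions, for $\zeta\ne\ii$,
\[
\int\frac{\omega(\rd y)}{y-\zeta}=\frac{S(\zeta)-\Re S(\ii)-\zeta\,\Im S(\ii)}{1+\zeta^2}\to-\frac\alpha{\zeta+\ii},
\]
and the convergence extends to $\zeta=\ii$ by equicontinuity. The continuity theorem, applied to $\omega/\omega(\R)$, shows that $\omega\to\frac\alpha\pi\frac{\rd y}{1+y^2}$ weakly. Now integrate $(1+y^2)f(y)$.
\end{proof}

The second lemma identifies the kernel \eqref{eq:K} with the function \eqref{eq:q}.

\begin{lemma}[The kernel]\label{lem:kernel}
For $T=\lambda^2t$ we have \eqref{eq:mass}, \eqref{eq:spectral}, and
\begin{equation}\label{eq:qexplicit}
q_T(y)=q_\infty(y)\Big[1-\ee^{-2\alpha T}\Big(\cos Ty+2\alpha\frac{\sin Ty}y\Big)\Big].
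\end{equation}
\end{lemma}

\begin{proof}
In \eqref{eq:q} we have $r+s+|r-s|=2\max\{r,s\}$. For fixed $\sigma=r-s$, this maximum ranges over $[|\sigma|,T]$. Hence
\begin{equation}\label{eq:qfourier}
q_T(y)=\frac1{2\alpha}\int_{-T}^T\big(\ee^{-2\alpha|\sigma|}-\ee^{-2\alpha T}\big)\ee^{\ii y\sigma}\,\rd\sigma
=\frac1\alpha\Big(\Re\frac{1-\ee^{-(2\alpha-\ii y)T}}{2\alpha-\ii y}-\ee^{-2\alpha T}\frac{\sin Ty}y\Big),
\end{equation}
which simplifies to \eqref{eq:qexplicit}. Fourier inversion at $\sigma=0$ gives the first identity in \eqref{eq:mass}, and the second is immediate. In the same way,
\[
\frac1{2\pi}\int_{-t}^t\big(1-\ee^{-2\eta(t-|s|)}\big)\ee^{\ii us}\,\rd s=\frac1\pi\Big(\frac{\sin tu}u-\Re\frac{\ee^{\ii tu}-\ee^{-2\eta t}}{2\eta+\ii u}\Big)=K_{\lambda,t}(u).
\]
Let $\phi(x):=\eta/(x^2+\eta^2)$, so that $\Im M_0(x+\ii\eta)=\sum_j\phi(x-\mu_j)\bm u_j\bm u_j^*$ and $\int\phi(x)\ee^{\ii sx}\rd x=\pi\ee^{-\eta|s|}$. By Fubini's theorem and \eqref{eq:qfourier},
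\begin{align*}
\iint\phi(x-\mu_j)K_{\lambda,t}(x-y)\phi(y-\mu_k)\,\rd x\,\rd y
&=\frac\pi2\int_{-t}^t\big(\ee^{-2\eta|s|}-\ee^{-2\eta t}\big)\ee^{\ii(\mu_j-\mu_k)s}\,\rd s\\
&=\pi\alpha\lambda^{-2}q_T(y_{jk}).
\end{align*}
Since the widths of Cauchy densities add under convolution, we also have $\int\phi(x-\mu_j)\phi(x-\mu_k)\,\rd x=\pi\alpha\lambda^{-2}q_\infty(y_{jk})$. Inserting both formulas into \eqref{eq:Pt} and \eqref{eq:Pinf} yields \eqref{eq:spectral}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:ibp}}\label{app:resample}
Both parts come from resampling one entry of $W$. In part (b), this is Stein's device of exchangeable pairs \cite{Ste}, and it takes the place of the cumulant expansion of \cite{KKP}.

Let $e=\{a,b\}$ run over the subsets of $\{1,\dots,N\}$ with one or two elements. Let $W_e$ agree with $W$ in the positions $(a,b)$ and $(b,a)$ and vanish elsewhere, so that $W=\sum_eW_e$ is a sum of independent matrices. Let $W'$ be an independent copy of $W$, and put $D_e:=W_e'-W_e$. For a smooth function $f$ of $W$, write $\partial_Df$ for its derivative at $W$ in the direction $D$, and set
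\[
\nabla_ef:=f(W+D_e)-f(W),\qquad R_ef:=\nabla_ef-\partial_{D_e}f.
\]
The moment form of the Efron--Stein inequality, valid for functions of any independent variables, states that for bounded scalar $f$ and $p\ge2$,
\begin{equation}\label{eq:ES}
\|f-\E f\|_p\le C\sqrt p\,\Big\|\Big(\sum_e|\nabla_ef|^2\Big)^{1/2}\Big\|_p
\end{equation}
with a universal constant $C$. This is \cite[Theorem~2]{BBLM}, applied to $\Re f$ and $\Im f$ and combined with the conditional Jensen inequality.

Put $\delta:=\max_{a,b}(|w_{ab}|+|w'_{ab}|)$. Bounding a high power of the maximum by a sum gives
\begin{equation}\label{eq:delta}
\|\delta\|_p\le C_{p,\xi}N^{-1/2+\xi}\qquad\text{for all }p\ge1,\ \xi>0.
\end{equation}
Let $Y_e$ stand for $D_e$ or for $W_e'$. Then $\|Y_e\|\le\delta$, and each index lies in $N$ of the sets $e$. So for all vectors $\bm x,\bm y$ of norm at most one, which may be random but do not depend on $e$,
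\begin{equation}\label{eq:sums}
\sum_e\|Y_e\bm y\|^2\le N\delta^2,\qquad\sum_e|\langle\bm x,Y_e\bm y\rangle|^2\le2\delta^2\sum_{a,b}|x_a|^2|y_b|^2\le2\delta^2.
\end{equation}
Writing $U_s^e:=U_s+\nabla_eU_s$ for the resampled unitary group, Duhamel's formula gives
\begin{equation}\label{eq:dU}
\nabla_eU_s=-\ii\lambda\int_0^sU^e_{s-\tau}D_eU_\tau\,\rd\tau,\qquad\partial_DU_s=-\ii\lambda\int_0^sU_{s-\tau}DU_\tau\,\rd\tau.
\end{equation}
Subtracting, we get $R_eU_s=-\ii\lambda\int_0^s(\nabla_eU_{s-\tau})D_eU_\tau\,\rd\tau$. By Minkowski's inequality and \eqref{eq:sums}, for $s\in[0,t]$ and $\|\bm y\|\le1$,
\begin{equation}\label{eq:Ubounds}
\|\nabla_eU_s\|\le\theta\delta,\qquad\sum_e\|(\nabla_eU_s)\bm y\|^2\le N(\theta\delta)^2,\qquad\sum_e\|(R_eU_s)\bm y\|^2\le N(\theta\delta)^4.
\end{equation}
Finally, for a matrix $X$ that is held fixed, we have the product rule
\begin{equation}\label{eq:product}
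\begin{split}
R_e\langle U_r\bm x,XU_s\bm y\rangle={}&\langle(R_eU_r)\bm x,XU_s\bm y\rangle+\langle X^*U_r\bm x,(R_eU_s)\bm y\rangle\\
&+\langle(\nabla_eU_r)\bm x,X(\nabla_eU_s)\bm y\rangle.
\end{split}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:ibp}~(a)]
By \eqref{eq:product} with $X=B$ and \eqref{eq:Ubounds}, we have $\sum_e|R_eF|^2\le9N(\theta\delta)^4$. By \eqref{eq:dU},
\[
\partial_{D_e}F=-\ii\lambda\int_0^s\langle U_{s-\tau}^*B^*U_r\bm x,D_eU_\tau\bm y\rangle\,\rd\tau+\ii\lambda\int_0^r\langle U_\tau\bm x,D_eU_{r-\tau}^*BU_s\bm y\rangle\,\rd\tau,
\]
so the second bound in \eqref{eq:sums} gives $\sum_e|\partial_{D_e}F|^2\le8(\theta\delta)^2$. Therefore
\[
\Big(\sum_e|\nabla_eF|^2\Big)^{1/2}\le3\theta\delta+3\sqrt N(\theta\delta)^2,
\]
and the claim follows from \eqref{eq:ES} and \eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ibp}~(b)]
Fix deterministic unit vectors $\bm x,\bm y$. Regard $F_e:=\langle U_r\bm x,BW_e'U_s\bm y\rangle$ as a function of $W$, with $W_e'$ held fixed. Exchanging $W_e$ and $W_e'$ preserves the joint law of $(W,W')$, so
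\[
\E\langle U_r\bm x,BW_eU_s\bm y\rangle=\E F_e(W+D_e)=\E\big[F_e-\partial_{W_e}F_e+\partial_{W_e'}F_e+R_eF_e\big].
\]
The first two terms in the bracket have mean zero: they are linear in $W_e'$, which is centered and independent of $W$. For the last term, use \eqref{eq:product} with $X=BW_e'$. The Cauchy--Schwarz inequality, \eqref{eq:sums} and \eqref{eq:Ubounds} give $\sum_e|R_eF_e|\le3N\theta^2\delta^3$, which has expectation $\cO(\theta^2N^{-1/3})$ by \eqref{eq:delta}. We compute the third term from \eqref{eq:dU} and sum over $e$. Since $\bm x$ and $\bm y$ are arbitrary, we obtain
\begin{equation}\label{eq:stein}
\begin{split}
\E[U_r^*BWU_s]={}&-\ii\lambda\int_0^s\E\big[U_r^*B\,\cS[U_{s-\tau}]\,U_\tau\big]\rd\tau\\
&+\ii\lambda\int_0^r\E\big[U_\tau^*\,\cS[U_{r-\tau}^*B]\,U_s\big]\rd\tau+\cO(\theta^2N^{-1/3}).
\end{split}
\end{equation}
Here $\cS[X]:=\sum_e\E'[W_e'XW_e']$, and $\E'$ averages over $W'$ only. The entries of this matrix are
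\[
\cS[X]_{aa}=\av X+N^{-1}(\E\chi_{\rm d}^2-1)X_{aa},\qquad\cS[X]_{ab}=(\E w_{ab}^2)X_{ba}\quad(a\ne b).
\]
Bounding the operator norm by the Hilbert--Schmidt norm, we find
\[
\big\|\cS[X]-\av XI\big\|\lesssim N^{-1}(\Tr X^*X)^{1/2}\le N^{-1/2}\|X\|.
\]
For both matrices $X$ occurring in \eqref{eq:stein}, $\av X$ is an average of $N$ variables covered by part (a), so $\E|\av X-\E\av X|\lesssim\theta^2N^{-1/3}$. We may thus replace each $\cS[X]$ in \eqref{eq:stein} by the scalar $\E\av X$, at a total cost of $\cO(\theta^3N^{-1/3})$. The first term on the right becomes $-\ii\lambda\,\E[U_r^*B(v*U)_s]$, and moving it to the left produces $\E[U_r^*B\,\Xi_s]$. In the second term we use $U_\tau^*U_s=U_{s-\tau}$. This is \eqref{eq:ibp}.
\end{proof}

\end{document}
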